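# Sharp rates in the inviscid limit of compressible viscoelastic flow with a no-slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the inviscid limit for the compressible viscoelastic equations with the no-slip condition in dimensions $d=2,3$. The result holds for large data, in half-spaces, bounded domains and exterior domains, on every time interval on which the inviscid solution is regular. The data need not satisfy the viscous compatibility conditions. The error is $O(\varepsilon)$ in $H^1$, $O(\varepsilon^{1/2})$ in $H^2$ and $O(\varepsilon^{(5-d)/4})$ in $W^{1,\infty}$. All three rates are optimal.

## 1. Introduction

Let $d\in\{2,3\}$, and let $\Omega\subset\mathbb R^d$ be a half-space or a domain with smooth compact boundary. Consider

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tF+u\cdot\nabla F=\nabla u\,F,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=\operatorname{div}(\rho FF^\top)+\varepsilon Lu,\\
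u|_{\partial\Omega}=0,\qquad (\rho,u,F)|_{t=0}=(\rho_0,u_0,F_0).
\end{cases}\tag{1.1}
$$

Here $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$, with $\mu>0$ and $2\mu+\lambda>0$. The pressure $p$ is smooth on $(0,\infty)$ and $p'\ge0$.

### Known results

Wang and Xie [WX] treated the half-plane. Their data are small in a conormal Sobolev space of order $m>8$ and satisfy $\rho_0\det F_0=1$, $\operatorname{div}(\rho_0F_0^\top)=0$ and $F_0|_{\partial\Omega}=I$. They proved uniform bounds on a short time interval, and uniform convergence of the solution and its normal derivative.

The strongest later result I know is due to Gu, Wang and Xie [GWX]. In a half-space, they proved uniform Sobolev bounds of order $m\ge4$ and convergence on a short time interval, for large data with $F_0$ a deformation gradient. Both papers obtain convergence by compactness and give no rate.

Both also need the *viscous compatibility conditions*

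$$
\partial_t^ju^\varepsilon(0)|_{\partial\Omega}=0,\tag{C$_j$}
$$

where the time derivatives are computed from (1.1). These are assumed for $j\le m-1$ in [GWX], and are implicit in the norms of [WX]. For data independent of $\varepsilon$, condition (C$_1$) forces $Lu_0|_{\partial\Omega}=0$. The inviscid problem neither requires nor preserves this property (see §7.3).

For related results without boundary see [CLLM, LT]. For singular $F_0$, where Prandtl layers occur, see [LWXZ].

### New results

Put $\mathcal C^m=\bigcap_{j\le m}C^j([0,T];H^{m-j}(\Omega))$. Our hypothesis concerns only the inviscid solution.

**(H$_m$)** $U=(\rho,u,F)$ solves (1.1) with $\varepsilon=0$ on a finite interval $[0,T]$, with $U-(1,0,I)\in\mathcal C^m$, $\inf\rho_0>0$ and $\inf|\det F_0|>0$.

For local existence of such solutions see [DH, GWX]. They can break down in finite time [HW]. A *strong solution* of the viscous problem is one with $U^\varepsilon-(1,0,I)\in C([0,T];H^2)$ and $u^\varepsilon\in L^2(0,T;H^3)$.

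**Theorem 1.** Assume (H$_m$). The following statements hold for all sufficiently small $\varepsilon>0$ and all $t\in[0,T]$, with $C$ independent of $\varepsilon$ and $t$.

**(a)** If $m\ge3$, problem (1.1) with the same initial data has a unique strong solution $U^\varepsilon$ on all of $[0,T]$. The error $W=U^\varepsilon-U$ satisfies
$$\|W(t)\|_{H^1}\le C\varepsilon,\qquad \|W(t)\|_{H^2}\le C.$$

**(b)** If $m\ge5$, then
$$
\|W(t)\|_{W^{1,\infty}}\le C\varepsilon^{(5-d)/4},\qquad
\|W(t)\|_{H^2}\le \frac{C\varepsilon^{3/4}}{(t+\varepsilon)^{1/4}},\qquad
\|W(t)\|_{L^\infty}\le C\varepsilon|\log\varepsilon|^{d-2}.
$$

**(c)** If $k\ge2$, $m\ge2k+1$ and (C$_j$) holds for $1\le j\le k-1$, then $\|W(t)\|_{H^k}\le C\varepsilon$.

**Theorem 2 (optimality).** In each case below there is $c>0$ such that the bound holds for all small $\varepsilon$.

**(i)** If (H$_3$) holds and $u\not\equiv0$, then $\sup_t\|W\|_{L^2}\ge c\varepsilon$.

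**(ii)** If (H$_5$) holds and $Lu_0|_{\partial\Omega}\not\equiv0$, then $\sup_t\|W\|_{H^2}\ge c\varepsilon^{1/2}$.

**(iii)** Let $\Omega$ be the unit ball. For all $p,\mu,\lambda$ as above and every $m\ge5$, there are solutions satisfying (H$_m$), arbitrarily close to $(1,0,I)$, for which
$$\sup_t\|W\|_{W^{1,\infty}}\ge c\varepsilon^{(5-d)/4}.$$

Compared with [WX, GWX], these results:

- give convergence rates, with matching lower bounds;
- cover every compact subinterval of the regular inviscid lifespan;
- remove the viscous compatibility conditions;
- allow curved boundaries and any uniformly invertible $F_0$.

The $H^2$ rate is determined completely for $u\not\equiv0$: it is $\varepsilon$ if $Lu_0|_{\partial\Omega}=0$, and $\varepsilon^{1/2}$ otherwise. Part (c) with $k=3$ gives the rate $\varepsilon$ in the norm in which [WX] prove convergence.

I do not treat the Navier condition or the $\varepsilon$-dependent data of [GWX], and I do not reprove the top-order uniform bounds of [WX, GWX]. Optimality in $W^{1,\infty}$ is claimed only for the ball.

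### Method

Heuristically, failure of (C$_1$) launches a kink of size $\varepsilon$ from $\{t=0\}\times\partial\Omega$. Viscosity spreads it over the length $\sqrt{\varepsilon t}$, and a curved wall can focus it. Focusing down to radius $\sqrt\varepsilon$ amplifies it by $\varepsilon^{-(d-1)/4}$.

The use of Lagrangian coordinates follows [GWX]. The observation that the elastic and viscous terms jointly control normal derivatives is from [WX, GWX], and Lemma 2 is a coordinate-free version of it. Combining time derivatives with elliptic regularity follows [DH], and conormal fields are used in the spirit of [MR]. Deducing viscous regularity from inviscid regularity goes back to [Co]. The main new steps are the estimates at the scale $\sqrt{\varepsilon t}$ in §§4–5 and the focusing example in §7.

## 2. Lagrangian formulation

Write $\|\cdot\|_s$ for the $H^s(\Omega)$ norm and $L^qH^s$ for time-space norms. Constants in $\lesssim$ are independent of $\varepsilon\le1$ and of the parameters $\tau\le T$ and $h$ below.

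Let $\mathcal M^j=\mathcal C^j+C_b^\infty$. Since $d\le3$, functions in $\mathcal M^2$ are multipliers of $H^s$ for $-1\le s\le2$. Also $H^1\cdot H^1\subset L^2$, $H^1\cdot L^2\subset H^{-1}$, and $\|y\|_{L^\infty}^2\lesssim\|y\|_1\|y\|_2$ (Agmon's inequality).

Let $X^\varepsilon(t,a)$ be the flow of $u^\varepsilon$. It fixes $\partial\Omega$ pointwise, and

$$
U^\varepsilon\circ X^\varepsilon=\big(\rho_0/\det\nabla X^\varepsilon,\ X^\varepsilon_t,\ \nabla X^\varepsilon F_0\big).\tag{2.1}
$$

By the Piola identity, (1.1) is equivalent to

$$
\rho_0X^\varepsilon_{tt}=\operatorname{div}\big(P(a,\nabla X^\varepsilon)+\varepsilon\mathbb B(\nabla X^\varepsilon)\nabla X^\varepsilon_t\big).\tag{2.2}
$$

Here, with $S(H)=\mu(H+H^\top)+\lambda(\operatorname{tr}H)I$,

$$
P(a,\Xi)=\rho_0\,\Xi F_0F_0^\top-p(\rho_0/\det\Xi)\operatorname{cof}\Xi,\qquad
\mathbb B(\Xi)H=S(H\Xi^{-1})\operatorname{cof}\Xi .
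$$

Let $X$ be the inviscid flow. Composition with $X$ preserves $\mathcal C^m$, so (2.1) gives $X-a\in\mathcal C^{m+1}$. The tensors $A=\partial_\Xi P(a,\nabla X)$ and $B=\mathbb B(\nabla X)$ are symmetric and belong to $\mathcal M^m$. With $J=\det\nabla X$ and $n'=(\nabla X)^{-\top}n$,

$$
\begin{aligned}
A(b\otimes n):(b\otimes n)&=\rho_0|b|^2|F_0^\top n|^2+\rho_0\,p'(\rho_0/J)(b\cdot n')^2,\\
B(b\otimes n):(b\otimes n)&=J\big(\mu|b|^2|n'|^2+(\mu+\lambda)(b\cdot n')^2\big).
\end{aligned}
$$

Both expressions are $\gtrsim|b|^2|n|^2$. Define

$$
\mathcal Av=-\rho_0^{-1}\operatorname{div}(A\nabla v),\qquad
\mathcal Bv=-\rho_0^{-1}\operatorname{div}(B\nabla v),\qquad
\mathcal L=\partial_t^2+\mathcal A+\varepsilon\mathcal B\partial_t .
$$

By Gårding's inequality there is $\gamma$ such that $\mathcal A+\gamma$ and $\mathcal B+\gamma$ are coercive on $H_0^1$ for the $L^2(\rho_0\,da)$ pairing, uniformly in $t$.

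The difference $\xi=X^\varepsilon-X$ must solve

$$
\mathcal L\xi=\varepsilon f+\mathcal N(\xi),\qquad \xi|_{\partial\Omega}=0,\qquad \xi(0)=\xi_t(0)=0.\tag{2.3}
$$

Here $f=-\mathcal BX_t\in\mathcal C^{m-2}$ and $f(0)=Lu_0/\rho_0$. The nonlinear term is $\mathcal N(\xi)=\rho_0^{-1}\operatorname{div}G$, where, for $H=\nabla\xi$,

$$
G=P(a,\nabla X+H)-P(a,\nabla X)-AH+\varepsilon\big(\mathbb B(\nabla X+H)-B\big)(\nabla X_t+H_t).
$$

For small $|H|$, Taylor's formula writes each entry of $G$ as a finite sum of terms

$$
\Phi\,H\,H,\qquad \Phi\,H\,(\varepsilon H_t),\qquad \varepsilon\,\Phi\,H\,\nabla X_t .\tag{2.4}
$$

In these products $\Phi=\Phi(\rho_0,\nabla X,H)$ is smooth, and each matrix stands for one of its entries.

## 3. Linear estimates

We work on $(0,\tau)$ with $\tau\le T$, always with Dirichlet conditions. Write $\mathcal L^{-1}$ for the solution operator with zero initial data. Set

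$$
E(v)=\|v\|_{L^\infty H^1}+\|v_t\|_{L^\infty L^2}+\varepsilon^{1/2}\|v_t\|_{L^2H^1},\qquad
\|g\|_*=\inf_{g=g_1+g_2}\big(\|g_1\|_{L^1L^2}+\varepsilon^{-1/2}\|g_2\|_{L^2H^{-1}}\big).
$$

**Lemma 1.** The equation $\mathcal Lv=g$ with data in $H_0^1\times L^2$ has a unique finite-energy solution, and
$$E(v)\lesssim\|v(0)\|_1+\|v_t(0)\|_0+\|g\|_*.$$
This includes $\varepsilon=0$ when $g\in L^1L^2$.

Suppose also that $\varepsilon>0$, $\|g_t\|_*<\infty$, $v_t(0)\in H_0^1$, and the value $v_{tt}(0)$ given by the equation lies in $L^2$. Then $v_t$ is the finite-energy solution of the differentiated equation.

*Proof.* Use Galerkin's method, testing with $\rho_0v_t$ and applying the Gårding and Gronwall inequalities. The term $g_2$ is absorbed by the dissipation.

For the last statement, solve $\mathcal Lw=g_t-\mathcal A_t\big(v(0)+\int_0^tw\big)-\varepsilon\mathcal B_tw$ by Picard iteration, placing the last two terms in $L^2H^{-1}$. Integration in time and uniqueness give $w=v_t$. ∎

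**Lemma 2.** Let $0\le s\le m-2$ and $v\in H^1(t_0,t_1;H_0^1)$. Put $q=(\mathcal A+\gamma)v+\varepsilon(\mathcal B+\gamma)v_t$. If $v(t_0)\in H^{s+2}$ and $q\in L^2H^s$, then $v\in H^1(t_0,t_1;H^{s+2})$ and, for some $c>0$,

$$
\|v(t)\|_{s+2}\lesssim e^{-c(t-t_0)/\varepsilon}\|v(t_0)\|_{s+2}+\frac1\varepsilon\int_{t_0}^te^{-c(t-t')/\varepsilon}\|q(t')\|_s\,dt'.\tag{3.1}
$$

Moreover, for $r\in\{2,\infty\}$ and any splitting $q=q_1+q_2$,

$$
\|v\|_{L^rH^{s+2}}+\varepsilon\|v_t\|_{L^rH^{s+2}}\lesssim\|v(t_0)\|_{s+2}+\|q\|_{L^rH^s},\tag{3.2}
$$

$$
\|v\|_{L^\infty H^{s+2}}\lesssim\|v(t_0)\|_{s+2}+\|q_1\|_{L^\infty H^s}+\varepsilon^{-1/2}\|q_2\|_{L^2H^s}.\tag{3.3}
$$

*Proof.* Let $Y=H^{s+2}\cap H_0^1$, complexified. For $\operatorname{Re}z\ge0$, the operator $(\mathcal A+\gamma)+z(\mathcal B+\gamma)$ has coercive real part. By Lax–Milgram and elliptic regularity it is an isomorphism $Y\to H^s$. Hence
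$$\mathcal S(t)=(\mathcal B+\gamma)^{-1}(\mathcal A+\gamma)$$
is bounded on $Y$, with spectrum in $\{\operatorname{Re}z>0\}$. It is norm-continuous in $t$.

For each $\bar t$ there are therefore $C,c>0$ with $\|e^{-\sigma\mathcal S(\bar t)}\|\le Ce^{-2c\sigma}$ for $\sigma\ge0$. Take an interval around $\bar t$ on which $\|\mathcal S(t)-\mathcal S(\bar t)\|\le c/C$. On it, Gronwall's inequality bounds the propagator of $\varepsilon\partial_t+\mathcal S(t)$ by $Ce^{-c(t-t')/\varepsilon}$. Finitely many such intervals, independent of $\varepsilon$, cover $[0,T]$. So a bound of the same form holds on $[0,T]$.

Now $v$ solves $\varepsilon v_t+\mathcal Sv=(\mathcal B+\gamma)^{-1}q$. This ordinary differential equation is uniquely solvable both in $Y$ and in $H_0^1$. This proves the regularity, and Duhamel's formula gives (3.1). The equation also gives $\varepsilon\|v_t\|_{s+2}\lesssim\|v\|_{s+2}+\|q\|_s$. Young's inequality yields (3.2) and (3.3). ∎

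Define

$$
\begin{aligned}
N(\xi)={}&\sum_{j=0}^2\|\partial_t^j\xi\|_{L^\infty H^{2-j}}+\varepsilon^{1/2}\big(\|\xi\|_{L^2H^3}+\|\xi_{tt}\|_{L^2H^1}\big)\\
&+\varepsilon\big(\|\xi\|_{L^\infty H^3}+\|\xi_t\|_{L^\infty H^2}\big)+\varepsilon^{3/2}\|\xi_t\|_{L^2H^3},\\[2pt]
\|g\|_{\mathcal F}={}&\|g\|_{L^\infty L^2}+\varepsilon^{1/2}\|g\|_{L^2H^1}+\|g_t\|_* .
\end{aligned}
$$

**Proposition 3.** If $\mathcal L\xi=g$, $\xi(0)=0$ and $\xi_t(0)=\xi_1\in H^2\cap H_0^1$, then
$$N(\xi)\lesssim D:=\|g\|_{\mathcal F}+\|\xi_1\|_1+\varepsilon\|\xi_1\|_2 .$$
No boundary condition on $g(0)$ is required.

*Proof.* We have $\xi_{tt}(0)=g(0)-\varepsilon\mathcal B\xi_1\in L^2$ and $\mathcal L\xi_t=g_t-\mathcal A_t\xi-\varepsilon\mathcal B_t\xi_t$. On $(0,t)$, Lemma 1 gives
$$E(\xi_t)\lesssim D+\int_0^t\big(\|\xi\|_2+\varepsilon\|\xi_t\|_2\big).$$
Apply Lemma 2 with

$$
q=g-\xi_{tt}+\gamma(\xi+\varepsilon\xi_t).\tag{3.4}
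$$

By (3.2) with $s=0$ and $r=\infty$, the integrand is $\lesssim D+E(\xi_t)$. Gronwall's inequality bounds both the integrand and $E(\xi_t)$ by $CD$. Hence $\varepsilon^{1/2}\|q\|_{L^2H^1}\lesssim D$. Estimates (3.2) and (3.3) with $s=1$ bound the remaining terms of $N$. ∎

From now on let $\varepsilon\le\tau\le T$, and put
$$\ell=(\varepsilon\tau)^{1/2},\qquad\Lambda=(\tau/\varepsilon)^{1/2}\ge1.$$
Thus $\ell=\varepsilon\Lambda$ and $\tau=\ell\Lambda$.

Fix finitely many $C_b^\infty$ vector fields $Z$ on $\overline\Omega$, tangent to $\partial\Omega$, that generate all such fields. A norm of $Zy$ means the sum over this family. Let $V^\alpha$ denote any product of $|\alpha|$ fields chosen among $t\partial_t$ and the $Z$. Set

$$
N^{(n)}(\xi)=\sum_{|\alpha|\le n}\Lambda^{-|\alpha|}N(V^\alpha\xi),\qquad
\|g\|_{\mathcal F^{(n)}}=\sum_{|\alpha|\le n}\Lambda^{-|\alpha|}\|V^\alpha g\|_{\mathcal F}.
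$$

**Lemma 4.** If $m\ge5$ and $n\le2$, then $N^{(n)}(\mathcal L^{-1}g)\lesssim\|g\|_{\mathcal F^{(n)}}$.

*Proof.* Let $\mathcal R^j$ be the class of operators $\sum_{|\beta|\le2}(a_\beta+\varepsilon b_\beta\partial_t)\partial_a^\beta$ with coefficients in $\mathcal M^j$. We claim that

$$
\|R\xi\|_{\mathcal F}\lesssim\Lambda N(\xi)\qquad(R\in\mathcal R^2).\tag{3.5}
$$

The first two parts of the $\mathcal F$ norm are $\lesssim N(\xi)$. In $(R\xi)_t$, the terms $\varepsilon b_\beta\partial^\beta\xi_{tt}$ are $\lesssim\varepsilon^{1/2}N(\xi)$ in $L^2H^{-1}$. All other terms are $\lesssim N(\xi)$ in $L^\infty H^{-1}$, hence $\lesssim\tau^{1/2}N(\xi)$ in $L^2H^{-1}$. This proves (3.5).

Since $\mathcal L-\partial_t^2\in\mathcal R^4$, each field $V$ satisfies

$$
\mathcal LV=(V+c_V)\mathcal L+R_V,\qquad R_V\in\mathcal R^3,\qquad c_{t\partial_t}=2,\quad c_Z=0.\tag{3.6}
$$

For $\xi=\mathcal L^{-1}g$, Proposition 3 and (3.5) give $N(V\xi)\lesssim\|Vg\|_{\mathcal F}+\Lambda\|g\|_{\mathcal F}$.

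To justify this, let $\Psi_s$ be the flow of $V$, with $s<0$ small. Then $\xi\circ\Psi_s$ has zero initial and boundary data, and
$$\mathcal L(\xi\circ\Psi_s)=e^{c_Vs}g\circ\Psi_s+sR_s(\xi\circ\Psi_s),$$
with $R_s$ bounded in $\mathcal R^3$. Apply Proposition 3 to $(\xi\circ\Psi_s-\xi)/s$ and pass to the weak limit.

For a second field $V'$, repeat the argument on the equation for $V\xi$, using $[V',R_V]\in\mathcal R^2$. ∎

## 4. The nonlinear problem

Take $n=0$ if $m\ge3$. If $m\ge5$, we also allow $n=2$.

**Lemma 5.** Fix $C_0$. If $\varepsilon$ is small and $N^{(n)}(\xi),N^{(n)}(\xi')\le C_0\varepsilon$, then, with constants depending on $C_0$,

$$
\|\mathcal N(\xi)-\mathcal N(\xi')\|_{\mathcal F^{(n)}}\lesssim\ell^{1/2}N^{(n)}(\xi-\xi'),\tag{4.1}
$$

$$
\|V^\alpha\mathcal N(\xi)\|_{L^\infty L^2}+\varepsilon^{1/2}\|V^\alpha\mathcal N(\xi)\|_{L^2H^1}\lesssim\Lambda^{|\alpha|}\varepsilon^{3/2}\qquad(|\alpha|\le n),\tag{4.2}
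$$

$$
\|\mathcal N(\xi)\|_{L^1L^2}\lesssim\varepsilon^{7/4}.\tag{4.3}
$$

*Proof.* Define $[K]=\|K\|_{L^\infty H^1}+\varepsilon^{1/2}\|K\|_{L^2H^2}$ and

$$
\|K\|_{\mathcal G}=[K]+\varepsilon^{-1/2}\|K_t\|_{L^2L^2},\qquad
\|H\|_{\mathcal H}=[H]+\varepsilon\|H\|_{L^\infty H^2}+\|H_t\|_{L^\infty L^2}.
$$

Then $\|\nabla K\|_{\mathcal F}\lesssim\|K\|_{\mathcal G}$. Commuting $V^\alpha$ with $\nabla$ and $\partial_t$ gives

$$
\|V^\alpha\nabla\xi\|_{\mathcal H}+\|\varepsilon V^\alpha\nabla\xi_t\|_{\mathcal G}\lesssim\Lambda^{|\alpha|}N^{(n)}(\xi).\tag{4.4}
$$

Agmon's inequality and interpolation give

$$
\begin{gathered}
\|H\|_{L^\infty L^\infty}+\|\nabla H\|_{L^\infty L^3}\lesssim\varepsilon^{-1/2}\|H\|_{\mathcal H},\\
\|H\|_{L^4H^2}\lesssim\varepsilon^{-3/4}\|H\|_{\mathcal H},\qquad
\|K\|_{L^4L^\infty}\lesssim\varepsilon^{-1/4}[K].
\end{gathered}\tag{4.5}
$$

Combine these with $\|HK\|_1\lesssim(\|H\|_{L^\infty}+\|\nabla H\|_{L^3})\|K\|_1$ and $\|HK\|_2\lesssim\|H\|_{L^\infty}\|K\|_2+\|H\|_2\|K\|_{L^\infty}$. We obtain

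$$
[HK]\lesssim\varepsilon^{-1/2}\|H\|_{\mathcal H}[K],\qquad
\|HH'\|_{\mathcal H}\lesssim\varepsilon^{-1/2}\|H\|_{\mathcal H}\|H'\|_{\mathcal H}.\tag{4.6}
$$

Let $\kappa=\tau^{1/4}\varepsilon^{-3/4}=\ell^{1/2}/\varepsilon$, so that $\kappa\ge\varepsilon^{-1/2}$. By (4.5), $\varepsilon^{-1/2}\|K\|_{L^2L^\infty}\lesssim\kappa[K]$. Estimate $H_tK$ with $H_t\in L^\infty L^2$ and $K\in L^2L^\infty$, and estimate $HK_t$ with $H\in L^\infty L^\infty$. For $HH'$, use the first of these estimates on both terms. This gives

$$
\|HH'\|_{\mathcal G}\lesssim\kappa\|H\|_{\mathcal H}\|H'\|_{\mathcal H},\qquad
\|HK\|_{\mathcal G}\lesssim\kappa\|H\|_{\mathcal H}\|K\|_{\mathcal G},\qquad
\|\varepsilon H\|_{\mathcal G}\lesssim\ell\|H\|_{\mathcal H},\tag{4.7}
$$

the last bound being immediate from the definitions.

Now take $H=\nabla\xi$. It is $O(\varepsilon^{1/2})$ in $L^\infty$, so (2.4) applies. Functions in $\mathcal M^2$ are multipliers of $\mathcal H$. The chain rule and $\|\nabla H\|_{L^4}^2\lesssim\|H\|_{L^\infty}\|H\|_2$ give
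$$\|\Phi(\cdot,H)-\Phi(\cdot,0)\|_{\mathcal H}\lesssim\|H\|_{\mathcal H}.$$
By (4.6), $\Phi(\cdot,H)$ is therefore a uniformly bounded multiplier of $\mathcal H$. So are $\Lambda^{-|\alpha|}V^\alpha H$ and $V^\alpha(\rho_0,\nabla X,\nabla X_t)\in\mathcal M^2$, for $|\alpha|\le n$.

By (2.4), (4.4) and Leibniz's rule, $\Lambda^{-|\alpha|}V^\alpha G$ is thus a sum of terms
$$H_1H_2,\qquad H_1K,\qquad\varepsilon H_1,\qquad\text{with }\ \|H_i\|_{\mathcal H}+\|K\|_{\mathcal G}\lesssim\varepsilon .$$
The mean value theorem gives the same representation for the difference of two values of $G$, with one factor bounded by $N^{(n)}(\xi-\xi')$ instead of $\varepsilon$. Also, $V^\alpha\mathcal N$ is a combination of the $\nabla V^\beta G$, $|\beta|\le|\alpha|$, with time-independent coefficients in $\mathcal M^3$.

Since $\kappa\varepsilon=\ell^{1/2}$, (4.7) gives (4.1). Estimate (4.6) gives (4.2). Finally, (4.5) gives $\|HK\|_{L^1H^1}\lesssim\varepsilon^{-1/4}[H][K]$, which proves (4.3). ∎

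### Proof of Theorem 1(a)

*Existence.* We have $\|f\|_{\mathcal F^{(n)}}\lesssim1$ and $\ell\le(\varepsilon T)^{1/2}$. Choose $C_0$ large and then $\varepsilon$ small. By Proposition 3, Lemma 4 and (4.1), the map $\xi\mapsto\mathcal L^{-1}(\varepsilon f+\mathcal N(\xi))$ is a contraction of the ball $N^{(n)}\le C_0\varepsilon$. Hence (2.3) has a solution with

$$
N^{(n)}(\xi)\lesssim\varepsilon\quad\text{on }(0,\tau),\quad\text{uniformly for }\tau\in[\varepsilon,T].\tag{4.8}
$$

*Uniqueness.* The flow of any strong solution solves (2.2), lies in $a+H^1(0,T;H^3)$, and has Jacobian bounded below. Let $\delta$ be the difference of two such solutions $X^1,X^2$. Test with $\delta_t$ and use Gårding's inequality for $\mathbb B(\nabla X^1)$:

$$
\frac d{dt}\int\rho_0|\delta_t|^2+c_\varepsilon\|\delta_t\|_1^2\le C_\varepsilon\|\delta_t\|_0^2+C_\varepsilon\big(1+\|\nabla X^2_t\|_{L^\infty}^2\big)\|\delta\|_1^2 .
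$$

Since $\|\delta(t)\|_1^2\le t\int_0^t\|\delta_t\|_1^2$, Gronwall's inequality gives $\delta=0$. In particular, $\xi$ does not depend on $\tau$ or $n$.

*Return to Eulerian variables.* By (4.8), $\xi$ is bounded in $H^3$ and is $O(\varepsilon^{1/2})$ in $W^{1,\infty}$. Extended by zero, $\xi\circ X^{-1}$ has a small Lipschitz constant on $\mathbb R^d$. So each $X+\theta\xi$, $0\le\theta\le1$, is a diffeomorphism of $\Omega$, with uniform bounds. Since $\xi_t\in L^2H^3\cap H^1H^1\subset C([0,T];H^2)$, formula (2.1) defines a strong solution. Moreover,

$$
W\circ X^\varepsilon=(U^\varepsilon\circ X^\varepsilon-U\circ X)-\int_0^1\big(\nabla U\circ(X+\theta\xi)\big)\xi\,d\theta .\tag{4.9}
$$

The chain rule and (2.1) give

$$
\|W\|_Y\lesssim\|(\xi,\nabla\xi,\xi_t)\|_Y\tag{4.10}
$$

for $Y=H^1,H^2,L^\infty$. This also holds for $Y=W^{1,\infty}$ if $m\ge4$, and for $Y=H^k$ if $m\ge k+1$ and $\xi$ is bounded in $H^{k+1}$. Part (a) follows from (4.8). ∎

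## 5. Proof of Theorem 1(b)

Let $m\ge5$, and write $|\eta|_j=\|\eta\|_{j+1}+\|\eta_t\|_j$.

**Lemma 6.** Let $\eta=\mathcal L^{-1}g$.

(a) If $g(0)\in H^2\cap H_0^1$, then
$$
N(\eta_t)+\sup_t\big(|\eta|_2+\varepsilon\|\eta_t\|_3\big)\lesssim\|g\|_{\mathcal F}+\|g_t\|_{\mathcal F}+\|g\|_{L^\infty H^1}+\varepsilon\|g(0)\|_2 .
$$

(b) Without that assumption,
$$
|\eta(\tau)|_2\lesssim\ell^{-1}N(\eta)+\tau^{-1}N(t\eta_t)+\|g\|_{L^\infty(\tau/2,\tau;H^1)} .
$$

*Proof.* (a) The function $v=\eta_t$ has data $(0,g(0))$ and solves $\mathcal Lv=g_t-\mathcal A_t\eta-\varepsilon\mathcal B_t\eta_t$. On $(0,t)$,
$$\|\mathcal A_t\eta+\varepsilon\mathcal B_t\eta_t\|_{\mathcal F}\lesssim N(\eta)+\int_0^t\|v\|_2<\infty .$$
Here, in the time derivative, we place $\varepsilon\mathcal B_t\eta_{tt}$ in $L^2H^{-1}$ and the other terms in $L^1L^2$. Proposition 3 and Gronwall's inequality bound $N(v)$. Then apply (3.2) with $s=1$, $r=\infty$ and $q$ as in (3.4).

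(b) On $[\tau/2,\tau]$ we have

$$
\|\eta_t\|_2+\|\eta_{tt}\|_1+\varepsilon\|\eta_t\|_3\lesssim\tau^{-1}\big(N(\eta)+N(t\eta_t)\big).\tag{5.1}
$$

Apply (3.1) with $s=1$ and $t_0=\tau/2$, and use $\tau\ge\ell$. The initial term is at most $e^{-c\Lambda^2/2}\varepsilon^{-1}N(\eta)\lesssim\ell^{-1}N(\eta)$. ∎

### Step 1: dyadic decomposition

Choose a smooth $\psi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $h\le h_0$, with $h_0$ small and fixed, put $\psi_h=\psi(\operatorname{dist}(a,\partial\Omega)/h)$.

Tangency of the fields gives $|\nabla^jZ^\alpha\psi_h|\lesssim h^{-j}$. Also $\|y\|_{L^2(\operatorname{dist}<h)}\lesssim h^{1/2}\|y\|_1$. Since $f(0)\in H^3$,

$$
\|Z^\alpha(\psi_hf(0))\|_j\lesssim h^{1/2-j}\qquad(|\alpha|\le2,\ |\alpha|+j\le3).\tag{5.2}
$$

Fix $t_1\in[0,T]$ and take $\tau=\max(t_1,\varepsilon)$. Let $h_i=2^{-i}h_0$, and choose $I$ with $\ell\le h_I<2\ell$. Put

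$$
g_0=f-\psi_{h_0}f(0),\qquad g_i=(\psi_{h_{i-1}}-\psi_{h_i})f(0)\quad(1\le i\le I),\qquad\zeta_i=\mathcal L^{-1}g_i .
$$

Then

$$
\xi/\varepsilon=\sum_{i=0}^I\zeta_i+\eta,\qquad\eta=\mathcal L^{-1}g,\qquad g=\psi_{h_I}f(0)+\mathcal N(\xi)/\varepsilon .
$$

Assign the scale $h=h_i$ to $\zeta_i$ and the scale $h=\ell$ to $\eta$. We claim that each piece $\varphi$ satisfies

$$
|\varphi(t_1)|_j+\Lambda^{-1}|Z\varphi(t_1)|_j\lesssim h^{3/2-j}\qquad(j=1,2).\tag{5.3}
$$

### Step 2: the pieces $\zeta_i$

By (5.2), $\|g_i\|_{\mathcal F^{(1)}}\lesssim h^{1/2}+\ell h^{-1/2}\lesssim h^{1/2}$. Lemma 4 gives (5.3) for $j=1$.

The function $g_i(0)$ vanishes near $\partial\Omega$, and $\varepsilon\le h$. So Lemma 6(a) gives
$$N(\partial_t\zeta_i)+\sup_t\big(|\zeta_i|_2+\varepsilon\|\partial_t\zeta_i\|_3\big)\lesssim h^{-1/2}.$$
By (3.6), $\mathcal LZ\zeta_i=Zg_i+R_Z\zeta_i$. The last term vanishes at $t=0$. By (3.5) and the bounds just proved,
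$$\|R_Z\zeta_i\|_{\mathcal F}+\|(R_Z\zeta_i)_t\|_{\mathcal F}+\|R_Z\zeta_i\|_{L^\infty H^1}\lesssim\Lambda h^{-1/2}.$$
A second application of Lemma 6(a) completes (5.3).

### Step 3: the piece $\eta$

By (5.2), (4.1) and (4.8), $\|g\|_{\mathcal F^{(2)}}\lesssim\ell^{1/2}$. Hence $N^{(2)}(\eta)\lesssim\ell^{1/2}$. This gives (5.3) for $j=1$. If $t_1\le\varepsilon$, it also gives $j=2$, because then $\ell=\varepsilon$ and $|\cdot|_2\le N(\cdot)/\varepsilon$.

Suppose $t_1=\tau>\varepsilon$. Let $y$ be $\mathcal N(\xi)/\varepsilon$ or $\Lambda^{-1}Z\mathcal N(\xi)/\varepsilon$. By (4.2),
$$t\|y(t)\|_1^2\le\|y\|_{L^2H^1}^2+2\|y\|_{L^2H^1}\|ty_t\|_{L^2H^1}\lesssim\Lambda .$$
Since $\Lambda/\tau=1/\ell$, this and (5.2) give $\|g\|_1+\Lambda^{-1}\|Zg\|_1\lesssim\ell^{-1/2}$ on $[\tau/2,\tau]$. On the same interval, (5.1) gives
$$\|R_Z\eta\|_1\lesssim\|\eta\|_3+\varepsilon\|\eta_t\|_3\lesssim\varepsilon^{-1}\ell^{1/2}=\Lambda\ell^{-1/2}.$$
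Apply Lemma 6(b) to $\eta$ and to $Z\eta$, using $\tau=\ell\Lambda$. This completes (5.3).

### Step 4: summation

We use two anisotropic inequalities:

$$
\|y\|_{L^\infty}^2\lesssim\|y\|_1\big(\|y\|_1+\|Zy\|_1\big)\qquad(d=3),\tag{5.4}
$$

$$
\|y\|_{L^\infty}^4\lesssim\|y\|_0\|y\|_1\big(\|y\|_0+\|Zy\|_0\big)\big(\|y\|_1+\|Zy\|_1\big)\qquad(d=2).\tag{5.5}
$$

To prove them, localize, flatten the boundary and reflect evenly. For (5.4), apply Cauchy–Schwarz to $\int|\hat y|$, using
$$\int_{\mathbb R^3}\frac{dk}{(1+|k|^2)(1+|k'|^2/b^2)}\lesssim b,$$
where $k'$ is the tangential frequency, and optimize in $b\ge1$. For (5.5), apply the one-dimensional Agmon inequality in each variable to get $\|y\|_{L^\infty}^4\lesssim\|y\|_0\|\partial_1y\|_0\|\partial_2y\|_0\|\partial_1\partial_2y\|_0$.

Take $y=(\nabla^2\varphi,\nabla\varphi_t)(t_1)$.

If $d=3$, then (5.3) and (5.4) give $\|y\|_{L^\infty}\lesssim(\Lambda/h)^{1/2}$. The sum over all pieces is $\lesssim(\Lambda/\ell)^{1/2}=\varepsilon^{-1/2}$.

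If $d=2$, use also $\|Zy\|_0\lesssim\|y\|_1$. Then (5.5) gives $\|y\|_{L^\infty}^4\lesssim\Lambda\min(\Lambda,h^{-1})$. The pieces with $h\ge\Lambda^{-1}$ sum geometrically to $O(\Lambda^{1/2})$. There are $O(1+|\log\tau|)$ other pieces, because $\ell\Lambda=\tau$. The total is
$$\lesssim\varepsilon^{-1/4}\tau^{1/4}(1+|\log\tau|)\lesssim\varepsilon^{-1/4}.$$

In both cases $\|(\nabla^2\xi,\nabla\xi_t)(t_1)\|_{L^\infty}\lesssim\varepsilon^{(5-d)/4}$.

Summing (5.3) directly gives $|\xi(t_1)|_2\lesssim\varepsilon\ell^{-1/2}=\varepsilon^{3/4}\tau^{-1/4}$.

Finally, $\|(\varphi,\nabla\varphi,\varphi_t)\|_{L^\infty}$ is $\lesssim|\varphi|_1^{1/2}|\varphi|_2^{1/2}\lesssim1$ if $d=3$, and is $\lesssim|\varphi|_1^{3/4}|\varphi|_2^{1/4}\lesssim h^{1/4}$ if $d=2$. Hence

$$
\|(\xi,\nabla\xi,\xi_t)(t_1)\|_{L^\infty}\lesssim\varepsilon|\log\varepsilon|^{d-2}.\tag{5.6}
$$

Part (b) follows from (4.10). ∎

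## 6. Proof of Theorem 1(c)

Let $X_j^\varepsilon$ be the value of $\partial_t^jX^\varepsilon(0)$ computed from (2.2). By induction, for $1\le j\le k+1$ it is a polynomial in $\varepsilon$ with coefficients in $H^{m+2-2j}\subset H^{k+2-j}$. Thus $\xi_j=X_j^\varepsilon-X_j^0$ satisfies $\|\xi_j\|_{k+2-j}\lesssim\varepsilon$. Differentiating $X_t^\varepsilon=u^\varepsilon\circ X^\varepsilon$ and using the compatibility conditions shows that $\xi_j\in H_0^1$ for $j\le k$.

Put $Q=(0,T)\times\Omega$ and

$$
y_j=\|\partial_t^j\xi\|_{k+1-j},\quad z_j=\varepsilon\|\partial_t^{j+1}\xi\|_{k+1-j},\quad Y=\sum_{j\le k+1}y_j,\quad N_k(\xi)=\sup_tY+\sum_{j\le k}\|z_j\|_{L^2(0,T)}.
$$

*Linear estimate.* Let $\xi=\mathcal L^{-1}g$ with $g=\varepsilon f+\rho_0^{-1}\operatorname{div}G$ and $G\in H^k(Q)$. Suppose that the initial derivatives given by this equation are $\xi_0,\dots,\xi_{k+1}$. We claim that

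$$
N_k(\xi)\lesssim D:=\varepsilon+\varepsilon^{-1/2}\|G\|_{H^k(Q)}.\tag{6.1}
$$

By Lemma 1, $\partial_t^j\xi$ has finite energy for $j\le k$. Lemma 2 then gives $\partial_t^j\xi\in H^1(0,T;H^{s+2})$ for $j+s\le k-1$, by induction on $s$ and, for fixed $s$, on $j$. So $N_k(\xi)$ is finite.

The commutator $[\partial_t^k,\mathcal L]\xi$ is bounded in $L^2$ by $C\sum_{j<k}(y_j+z_j)$. Lemma 1 therefore gives
$$\sup_{[0,t]}(y_k+y_{k+1})+\|z_k\|_{L^2(0,t)}\lesssim D+\int_0^t\Big(Y+\sum_{j<k}z_j\Big).$$

For $j<k$, apply Lemma 2 to $\partial_t^j\xi$ with $s=k-1-j$. Here $q=\partial_t^jg-\partial_t^{j+2}\xi+r_j$, where $r_j$ contains the commutator and the terms with $\gamma$. It satisfies
$$\|r_j\|_s\lesssim\sum_{i\le j}\big(\|\partial_t^i\xi\|_{k-i}+\varepsilon\|\partial_t^{i+1}\xi\|_{k-i}\big)\lesssim\varepsilon+\int_0^tY+\varepsilon Y .$$
Use (3.2) and (3.3), placing the contribution of $G$ in $q_2$. This gives
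$$\|z_j\|_{L^2(0,t)}\lesssim D+\|Y\|_{L^2(0,t)},\qquad
\sup_{[0,t]}y_j\lesssim D+\sup_{[0,t]}y_{j+2}+\int_0^tY+\varepsilon\sup_{[0,t]}Y.$$
For small $\varepsilon$, downward induction on $j$ yields $\sup_{[0,t]}Y\lesssim D+\|Y\|_{L^2(0,t)}$. Gronwall's inequality proves (6.1).

*Contraction.* Consider the set of $\xi\in\mathcal C^{k+1}$ with $N_k(\xi)\le C_0\varepsilon$ and $\partial_t^j\xi(0)=\xi_j$ for $j\le k$. It is nonempty for large $C_0$, since these traces have a lifting of size $O(\varepsilon)$ in $H^{k+2}(Q)$.

On this set, $G$ has the same initial derivatives up to order $k-1$ as for the formal solution. So (6.1) applies to $\mathcal L^{-1}(\varepsilon f+\mathcal N(\xi))$. Since $k>d/2$, the space $\mathcal C^k$ is an algebra and multiplies $H^k(Q)$. Hence (2.4) gives
$$\|G(\xi)-G(\xi')\|_{H^k(Q)}\le C(C_0)\,\varepsilon\,N_k(\xi-\xi').$$
By (6.1), the map preserves the set and has Lipschitz constant $O(\varepsilon^{1/2})$. By uniqueness, its fixed point is the solution of §4. Now apply (4.10). ∎

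## 7. Proof of Theorem 2

### 7.1. Part (i)

Suppose that $\sup_t\|W\|_0=o(\varepsilon)$ along a sequence. Subtract the viscous and inviscid momentum equations in conservation form, and divide by $\varepsilon$. The solutions are uniformly bounded, with density bounded below. The limit in distributions is therefore $Lu=0$. Since $u(t)\in H_0^1$, this forces $u\equiv0$. ∎

### 7.2. Part (ii)

Take $\tau=\varepsilon$ and $\theta=\frac12\varepsilon t^2(1-\psi_\varepsilon)f(0)$. Then
$$\mathcal L(\xi-\theta)=\varepsilon(f-f(0))+\varepsilon\psi_\varepsilon f(0)-\mathcal A\theta-\varepsilon\mathcal B\theta_t+\mathcal N(\xi).$$
By (5.2) and (4.2), the right side is $O(\varepsilon^{3/2})$ in $L^\infty(0,\varepsilon;L^2)$. By Lemma 1 and (5.2), the function $y=\xi_t(\varepsilon)-\varepsilon^2f(0)$ satisfies $\|y\|_0\lesssim\varepsilon^{5/2}$.

The boundary trace of $y$ is $-\varepsilon^2Lu_0/\rho_0$. Hence
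$$\varepsilon^2\lesssim\|y\|_{L^2(\partial\Omega)}\lesssim\|y\|_0^{3/4}\|y\|_2^{1/4}.$$
It follows that $\|y\|_2\gtrsim\varepsilon^{1/2}$, and so $\|\xi_t(\varepsilon)\|_2\gtrsim\varepsilon^{1/2}$. By (4.9) and (4.8), $\|\xi_t\|_2\lesssim\|W\|_2+\varepsilon$. This proves (ii). ∎

### 7.3. Part (iii)

Let $\mathcal L_0=\partial_t^2+\mathcal A$ and $\zeta^0=\mathcal L_0^{-1}f$.

**Lemma 7.** Under (H$_5$), $\ \sup_t\|\xi-\varepsilon\zeta^0\|_1\lesssim\varepsilon^{7/4}$.

*Proof.* Take $\tau=T$ and $h=\varepsilon^{1/2}$. Split $f=g'+g''$ with $g'=\psi(t/h)\psi_hf(0)$. By (5.2), $\|g'\|_{L^1L^2}\lesssim h^{3/2}=\varepsilon^{3/4}$. So $\mathcal L^{-1}g'$ and $\mathcal L_0^{-1}g'$ are $O(\varepsilon^{3/4})$ in $L^\infty H^1$.

Lemma 6(a) applies to $\eta=\mathcal L^{-1}g''$, and with (5.2) it gives $\|\eta_t\|_{L^\infty H^2}\lesssim h^{-1/2}$. Thus $\mathcal L_0(\eta-\mathcal L_0^{-1}g'')=-\varepsilon\mathcal B\eta_t$ is $O(\varepsilon^{3/4})$ in $L^\infty L^2$. Lemma 1 gives $\|\mathcal L^{-1}f-\zeta^0\|_{L^\infty H^1}\lesssim\varepsilon^{3/4}$.

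Finally, Lemma 1 and (4.3) bound $\mathcal L^{-1}\mathcal N(\xi)$ by $C\varepsilon^{7/4}$. ∎

Now let $\Omega$ be the unit ball, $r=|a|$ and $\omega=a/r$. We may assume $m\ge8$.

**Step 1: a radial solution with $Lu_0\ne0$ on the boundary.**

Start from $\rho_0=1$, $F_0=I$ and $u_0=\delta\phi(r)\omega$, where $0\ne\phi\in C_c^\infty(0,1)$. We use the following standard consequence of the existence theory and energy estimates of [DH] for symmetric, strongly elliptic Dirichlet problems. For any fixed $T_1$ and small $\delta$, the inviscid solution exists uniquely on $[0,T_1]$ and $\|X-a\|_{\mathcal C^{m+1}}\lesssim\delta$.

By uniqueness, $X=x(t,r)\omega$. By the energy estimate and interpolation, $X=a+\delta Y+o(\delta)$ in $C^1$. Here $Y$ is the radial solution of $Y_{tt}=(1+p'(1))\Delta Y$ with Dirichlet conditions and data $(0,\phi\omega)$.

Expand $Y$ in radial eigenfunctions. Their frequencies are distinct and their normal derivatives are nonzero. Hence $\partial_rY(t_1,1)\ne0$ for some $t_1>0$. Take $T_1=t_1+2$ and $\delta$ small, so that $x_r(t_1,1)\ne1$.

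At $r=1$ we have $x=1$ and $x_{tt}=0$. There, equation (2.2) and the formula $J=x_r(x/r)^{d-1}$ give
$$0=x_{rr}+(d-1)(x_r-1)+p'J^{-2}J_r,\qquad J_r=x_{rr}+(d-1)x_r(x_r-1).$$
Eliminating $x_{rr}$, we find
$$(1+p'J^{-2})J_r=(d-1)(x_r-1)^2\qquad\text{at }r=1.$$
So $\partial_r\log J(t,1)$ is zero at $t=0$ and positive at $t=t_1$. Its time derivative is nonzero at some $t_0\in(0,t_1)$.

Now $\partial_t\log J=(\operatorname{div}u)\circ X$, and $Lu=(2\mu+\lambda)\nabla\operatorname{div}u$ for radial fields. Thus $Lu(t_0)\ne0$ on $\partial\Omega$.

Take $U(t_0)$ as the new initial datum, with $T=2$. From here on, the notation of §2 refers to this datum. All objects are $O(d)$-equivariant, and $f(0)\cdot\omega\ne0$ at $r=1$.

**Step 2: reduction to one dimension.**

For $\zeta=z(r)\omega$ we have $\nabla\zeta=z_r\,\omega\otimes\omega+(z/r)(I-\omega\otimes\omega)$. Therefore
$$A\nabla\zeta:\nabla\zeta=\alpha z_r^2+2\alpha_1z_rz/r+\alpha_2z^2/r^2,$$
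with coefficients in $C^2([0,2]\times[0,1])$ and $\alpha>0$. For $v=r^{(d-1)/2}z$, the equation $\mathcal L_0\zeta=0$ becomes

$$
\rho_0v_{tt}=(\alpha v_r)_r+qv,\qquad|q|\lesssim r^{-2}.\tag{7.1}
$$

Let $c=(\alpha/\rho_0)^{1/2}$, which is close to $(1+p'(1))^{1/2}\ge1$. Let $r_\sigma(t)$ be the incoming characteristic defined by $\dot r_\sigma=-c$ and $r_\sigma(\sigma)=1$. The front $r_0$ reaches the origin at a time $t_*<2$. Since $c$ is Lipschitz, $r_\sigma-r_{\sigma'}$ is comparable to $\sigma-\sigma'$.

Extend $\rho_0$, $A$ and $f$ equivariantly to $\mathbb R^d$, keeping positivity, symmetry and strong ellipticity. Let $\zeta^s\in C^3$ solve the resulting Cauchy problem $\mathcal L_0\zeta^s=f$ with zero data. Write $\zeta^0-\zeta^s=z\omega$ in the ball. Then $v=r^{(d-1)/2}z$ solves (7.1) with zero initial data and boundary value $v(t,1)=b(t)$, where
$$b\in C^3,\qquad b(0)=b'(0)=0,\qquad b''(0)=-f(0)\cdot\omega|_{r=1}\ne0 .$$

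Since $f\in\mathcal C^1$, standard hyperbolic regularity gives $\zeta^0\in\mathcal C^2$. So $v_t$ and $v_r$ are continuous and locally $H^1$ for $r>0$.

Also $v=0$ for $r\le r_0(t)$ and $t<t_*$. To see this, solve (7.1) on $[r',1]$ with $v(t,r')=0$, until the front reaches $r'>0$. By finite speed of propagation in one dimension, this solution vanishes ahead of the front. Its extension by zero solves the problem in the ball, and uniqueness applies.

**Step 3: focusing.**

Let $M$ be large and $h$ small. Define $t_h$ by $r_0(t_h)=Mh$, and consider the strip
$$\Sigma=\{(t,r_\sigma(t)):0\le\sigma\le h,\ \sigma\le t\le t_h\}.$$
It has width $O(h)$. The functions $w_\pm=v_t\pm cv_r$ satisfy
$$(\partial_t\mp c\partial_r)w_\pm=\beta_\pm(w_+-w_-)+qv/\rho_0,$$
with bounded $\beta_\pm$. Put $m_\pm=\sup_\Sigma|w_\pm|$ and $\vartheta=h+M^{-1}$. The constants in the next two paragraphs do not depend on $M$ or $h$.

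On the front, $v=w_\pm=0$. Hence $|v|\lesssim h(m_++m_-)$ in $\Sigma$. Followed backward from a point of $\Sigma$, an outgoing characteristic stays in $\Sigma$ until it meets the front, after a time $O(h)$. Therefore $m_-\lesssim(h+M^{-2})(m_++m_-)$. For small $\vartheta$ this gives $m_-\lesssim\vartheta m_+$.

Along an incoming characteristic, $\int|q|\,dt\lesssim(Mh)^{-1}$. At the boundary, $w_+=2b'-w_-$. Integration gives
$$w_+(t,r_\sigma(t))=2\Gamma(t,\sigma)\,b'(\sigma)+O(\vartheta m_+),$$
where $\Gamma=\exp\int\beta_+$ is bounded above and below by positive constants. For small $\vartheta$ it follows that $m_+\lesssim h$. Now let
$$I_+=[r_{h/2}(t_h),r_h(t_h)].$$
On $I_+$, the function $v_r=(w_+-w_-)/2c$ has the sign of $b''(0)$ and satisfies $|v_r|\gtrsim h$. In addition, $|v|/r\lesssim h/M$ there.

Fix $M$ large. Since $z_r=r^{-(d-1)/2}\big(v_r-\frac{d-1}{2r}v\big)$, for all small $h$ we obtain

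$$
\Big|\frac1{|I_+|}\int_{I_+}z_r(t_h,r)\,dr\Big|\ge c_1h^{(3-d)/2}.\tag{7.2}
$$

On $I_-=[(M-1)h,Mh]$, on the other hand, $z_r(t_h,\cdot)=0$. Both intervals have length comparable to $h$ and lie in $[h,Ch]$.

**Step 4: conclusion.**

By uniqueness, $\xi=y(t,r)\omega$. At time $t_h$, the averages of $y_r$ over $I_+$ and $I_-$ differ by at most $Ch\|\nabla^2\xi\|_{L^\infty}$.

By Lemma 7 and Cauchy–Schwarz, replacing $\xi$ by $\varepsilon\zeta^0$ changes each average by $O(h^{-d/2}\varepsilon^{7/4})$. The smooth part $\varepsilon\zeta^s$ contributes $O(\varepsilon h)$ to their difference. So (7.2) gives
$$Ch\|\nabla^2\xi(t_h)\|_{L^\infty}\ge\varepsilon h^{(3-d)/2}\big(c_1-Ch^{(d-1)/2}-C\varepsilon^{3/4}h^{-3/2}\big).$$
Choose $h=K\sqrt\varepsilon$ with $K$ large and fixed. For small $\varepsilon$ the bracket is at least $c_1/2$. Hence
$$\|\nabla^2\xi(t_h)\|_{L^\infty}\gtrsim\varepsilon^{(5-d)/4}.$$

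Finally, the $F$ component of (4.9) and estimate (5.6) give $\|\nabla^2\xi\|_{L^\infty}\lesssim\|W\|_{W^{1,\infty}}+\varepsilon|\log\varepsilon|$. This proves (iii). ∎

## References

[CLLM] Y. Cai, Z. Lei, F. Lin, N. Masmoudi, *Vanishing viscosity limit for incompressible viscoelasticity in two dimensions*, arXiv:1703.01176.

[Co] P. Constantin, *Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations*, Comm. Math. Phys. 104 (1986), 311–326.

[DH] C. M. Dafermos, W. J. Hrusa, *Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics*, Arch. Rational Mech. Anal. 87 (1985), 267–292.

[GWX] X. Gu, D. Wang, F. Xie, *Vanishing viscosity limits of compressible viscoelastic equations in half space*, arXiv:2307.08248.

[HW] X. Hu, D. Wang, *Formation of singularity for compressible viscoelasticity*, arXiv:1109.1332.

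[LT] C. Lattanzio, A. E. Tzavaras, *Structural properties of stress relaxation and convergence from viscoelasticity to polyconvex elastodynamics*, Arch. Ration. Mech. Anal. 180 (2006), 449–492.

[LWXZ] S. Li, D. Wang, F. Xie, Z. Zhang, *Effects of elasticity on the stability of viscoelastic boundary layers*, arXiv:2611.20525.

[MR] N. Masmoudi, F. Rousset, *Uniform regularity for the Navier–Stokes equation with Navier boundary condition*, Arch. Ration. Mech. Anal. 203 (2012), 529–575.

[WX] D. Wang, F. Xie, *Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition*, arXiv:2106.08517.
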